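\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Dml}{D_{\bs m,\bs l,k}}
\newcommand{\Pml}{P_{\bs m,\bs l,k}}

\begin{document}

\title{The kernel of the Jacobi-Pi\~neiro differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko found a Fuchsian operator of order $r+1$ which
annihilates the Jacobi-Pi\~neiro polynomial and which, for suitable integer
parameters, has a prescribed space of polynomials as its kernel. We give a
short proof of their theorem by counting the roots of one polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq 1$. Consider an $(r+1)$-dimensional space
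$V\subset\C[x]$ whose Wronskian has no zeros other than $0$ and $1$. Such
spaces arise in the Bethe ansatz for the Gaudin model, see \cite{MV1}. The
space $V$ is the kernel of a unique monic differential operator of order
$r+1$, and one would like to write this operator down.

Suppose that the polynomials in $V$ vanish at $x=1$ to the orders
$0,k+1,\dots,k+r$. Mukhin and Varchenko related this case to the
Jacobi-Pi\~neiro polynomials in \cite{MV2}. In \cite{MV3} they gave an explicit
operator $\Dml$ and proved that its kernel is $V$.

Their proof constructs $V$ by a recursion and passes to a dual space of divided
Wronskians. The operator annihilating the dual space is found by a local
analysis at $0,1,\infty$. A formal adjoint and a second use of the duality then
lead back to $V$.

In this note we read the answer directly from the definition of $V$. Divide the
elements of a suitable basis of $V$ by $(1-x)^{k+1}$. The condition at $x=1$
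makes the resulting power series tails of a single series $\sum_j Q(j)x^j$,
where $Q$ is a polynomial of degree at most $k$. The conditions at $0$ and
$\infty$ give $k$ distinct roots of $Q$. Hence $Q$ is known, and the
differential equation is the formula for the ratio $Q(j)/Q(j-1)$. No recursion,
dual space, Wronskian, or local theory of singular points is needed.

The theorem is stated in Section \ref{sec main}, where we also discuss earlier
work. Its proof uses only Lemmas \ref{basis} and \ref{euler}. The other two
lemmas show that $V$ exists and supply the application to orthogonal
polynomials.

\section{Jacobi-Pi\~neiro polynomials}

Fix integers $l_1\geq\dots\geq l_r\geq 0$ and complex numbers
$m_1,\dots,m_r,k$. Write $\bs l=(l_1,\dots,l_r)$, $\bs m=(m_1,\dots,m_r)$,
$l_0=k$, $l_{r+1}=0$, and put
$$
e_i=i+m_1+\dots+m_i,\qquad n_i=l_i-l_{i+1}\qquad (i=0,\dots,r).
$$
Thus $e_0=0$ and $n_0+\dots+n_r=k$. We use the notation
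$$
\theta=x\frac{d}{dx},\qquad (t)_n=t(t+1)\cdots(t+n-1).
$$

Suppose for the moment that the parameters are real and
\begin{equation}\label{range}
k<0,\qquad e_i<1,\qquad e_i-e_j\notin\Z\qquad (1\leq i,j\leq r,\ i\neq j).
\end{equation}
The {\it Jacobi-Pi\~neiro polynomial} $\Pml$, see \cite{P}, \cite{ABV}, is the
only monic polynomial of degree $l_1$ satisfying
\begin{equation}\label{orth}
\int_0^1 \Pml(x)\,x^{j-e_i}(1-x)^{-k-1}\,dx=0
\qquad (1\leq i\leq r,\ 0\leq j<n_i).
\end{equation}
Its coefficients depend rationally on $\bs m,k$. This defines $\Pml$ for all
complex $\bs m,k$ at which these rational functions are regular.

The following form of the Rodrigues formula is known, see
\cite[Section 3]{BCV}. We need it only for Corollary \ref{cor}, and we include
a proof for completeness.

\begin{lem}\label{rodrigues}
Let $h(t)=\prod_{i=1}^r(t-e_i+1)_{n_i}$ and $\kappa=(-1)^{l_1}h(-n_0-1)$. Then
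for $|x|<1$,
\begin{equation}\label{series}
\kappa\,\Pml(x)=(1-x)^{k+1}\sum_{j\geq 0}h(j)\,\frac{(n_0+1)_j}{j!}\,x^j .
\end{equation}
\end{lem}

\begin{proof}
The right hand side is $R=(1-x)^{k+1}h(\theta)g$, where $g=(1-x)^{-n_0-1}$. By
induction, $\theta^sg=w_s(x)(1-x)^{-n_0-1-s}$, where $w_s$ is a polynomial in
$x$ and $k$ of the form $(n_0+1)^sx^s+(\text{lower powers of }x)$. Since
$\deg h=l_1=k-n_0$, it follows that $R$ is a polynomial in $x,\bs m,k$ of the
form $\kappa x^{l_1}+(\text{lower powers of }x)$.

Assume \eqref{range} and let $t<0$. For $s<l_1$ the function
$x^{-t}\theta^sg$ vanishes at both ends of $[0,1]$, so integration by parts
gives
$$
\int_0^1R(x)\,x^{-t-1}(1-x)^{-k-1}dx=\int_0^1x^{-t-1}\,h(\theta)g\,dx
=h(t)\int_0^1x^{-t-1}g\,dx .
$$
Taking for $t$ the roots $e_i-1-j$ of $h$, we see that $R$ satisfies
\eqref{orth}. Hence $\Pml=R/\kappa$ for generic parameters in the open set
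\eqref{range}, and therefore identically.
\end{proof}

\section{Spaces of polynomials of the first type}

We follow the terminology of \cite{MV3}. The triple $(\bs m,\bs l,k)$ is
{\it consistent} if $m_1,\dots,m_r,k$ are nonnegative integers, $k\geq l_1$,
and $n_i\leq m_i$ for $i=1,\dots,r$. We assume this throughout the section.
Then $0\leq n_i\leq k$ for all $i$, and
\begin{equation}\label{gap}
e_{i-1}<e_i-n_i\qquad (i=1,\dots,r).
\end{equation}

An $(r+1)$-dimensional space $V\subset\C[x]$ is {\it of the first type} for
$(\bs m,\bs l,k)$ if
\begin{itemize}
\item[(i)] $V$ has a basis $x^{e_0}v_0,\dots,x^{e_r}v_r$, where $v_i$ is a
monic polynomial of degree $k-n_i$;
\item[(ii)] every $p\in V$ with $p(1)=0$ is divisible by $(1-x)^{k+1}$.
\end{itemize}

Introduce a polynomial of degree $k$ and $r+1$ power series,
\begin{equation}\label{qf}
q(t)=\prod_{i=0}^r(t-e_i+1)_{n_i},\qquad
f_i(x)=\sum_{j\geq e_i}q(j)\,x^j\qquad (i=0,\dots,r).
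\end{equation}
The roots of $q$ are the integers $j$ such that $e_i-n_i\leq j<e_i$ for some
$i$. By \eqref{gap}, these $k$ roots are distinct.

\begin{lem}\label{basis}
Any space $V$ of the first type is spanned by
$(1-x)^{k+1}f_0,\dots,(1-x)^{k+1}f_r$.
\end{lem}

\begin{proof}
The binomial series can be written as
$$
\frac{x^s}{(1-x)^{k+1}}=\sum_{j\geq s-k}\frac{(j-s+1)_k}{k!}\,x^j,
$$
since the terms with $s-k\leq j<s$ are zero. So for every nonzero polynomial
$p$ there is a polynomial $Q_p$ of degree at most $k$ such that the coefficient
of $x^j$ in $p/(1-x)^{k+1}$ equals $Q_p(j)$ for all integers
$j\geq\deg p-k$, negative ones included.

As $\deg v_i\leq k$, condition (ii) gives $v_i(1)\neq0$. Put
$p_i=x^{e_i}v_i/v_i(1)$. By (ii) again, $(p_i-p_0)/(1-x)^{k+1}$ is a
polynomial. Hence $Q_{p_0},\dots,Q_{p_r}$ agree at all large integers, and so
they are one and the same polynomial $Q$.

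The coefficient of $x^j$ in $p_i/(1-x)^{k+1}$ is thus $Q(j)$ for
$j\geq e_i-n_i$. It is zero for $j<e_i$, because $x^{e_i}$ divides $p_i$.
Therefore
$$
\frac{p_i}{(1-x)^{k+1}}=\sum_{j\geq e_i}Q(j)\,x^j,
\qquad\text{and}\qquad Q(j)=0\quad\text{for}\quad e_i-n_i\leq j<e_i .
$$
So $Q$ vanishes at all $k$ roots of $q$, and $Q$ is a constant multiple of $q$.
\end{proof}

In particular, there is at most one space of the first type. The same formula
shows that there is one.

\begin{lem}\label{exists}
The functions $p_i=(1-x)^{k+1}f_i$, $i=0,\dots,r$, are polynomials and span a
space of the first type.
\end{lem}

\begin{proof}
We have $f_i=q(\theta)\bigl(x^{e_i}/(1-x)\bigr)$. This is a rational function
whose only finite pole is at $x=1$ and has order exactly $k+1$. So $p_i$ is a
polynomial divisible by $x^{e_i}$, and $p_i(1)\neq0$.

For $|x|>1$ the same expression gives $f_i=-\sum_{j<e_i}q(j)x^j$. By
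\eqref{gap}, the highest nonzero term has $j=e_i-n_i-1$. Hence
$\deg p_i=e_i+k-n_i$. These degrees increase strictly with $i$, which gives
(i). All differences $f_i-f_0$ are polynomials, so any linear combination $p$
of the $p_i$ is congruent to some $\lambda p_0$, $\lambda\in\C$, modulo
$(1-x)^{k+1}$. If $p(1)=0$, then $\lambda=0$. This gives (ii).
\end{proof}

We denote the unique space of the first type by $V(\bs m,\bs l,k)$.

For example, let $\bs m=(1,1)$, $\bs l=(2,1)$, $k=2$. Then $q(t)=(t-1)(t-3)$,
and the polynomials $(1-x)^3f_i$ are $8x^2-9x+3$, \ $x^2(3x-1)$, \ $x^4(3-x)$.

\section{The differential operator $\Dml$}

In this section $\bs m$ and $k$ are arbitrary. We recall the operator of
\cite{MV3}. Let
$$
a(\alpha)=\prod_{i=0}^r(\alpha-e_r+e_i),\qquad
d(\alpha)=\prod_{i=0}^r(\alpha-e_r+e_i-n_i).
$$
(In \cite{MV3} the roots of these polynomials are called $a_{r-i}$ and
$d_{r-i}$.) Define numbers $A_i,B_i$ by
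$$
d(\alpha)=\sum_{i=0}^{r+1}A_i\,\alpha(\alpha-1)\cdots(\alpha-i+1),\qquad
a(\alpha)=\sum_{i=0}^{r+1}B_i\,\alpha(\alpha-1)\cdots(\alpha-i+1).
$$
With $\tau=(x-1)^kx^{m_1+\dots+m_r}$, the operator is
\begin{equation}\label{D}
\Dml=\tau\,\sum_{i=0}^{r+1}(-1)^{r+1+i}\,\frac{d^i}{dx^i}\circ
\frac{A_ix-B_i}{x^{r+1-i}(x-1)\,\tau}\ .
\end{equation}
It is monic of order $r+1$. Its coefficients are rational in $x$, with finite
poles only at $0$ and $1$, and polynomial in $\bs m,k$.

\begin{lem}\label{euler}
We have $\Dml=(1-x)^kx^{-r-1}\,L\circ(1-x)^{-k-1}$, where
$$
L=\prod_{i=0}^r(\theta-e_i)-\Bigl(\prod_{i=0}^r(\theta-e_i+n_i)\Bigr)\circ x .
$$
Consequently, $\Dml$ annihilates $(1-x)^{k+1}\sum_{j\geq0}c_jx^j$ if and only
if, with $c_{-1}=0$,
\begin{equation}\label{rec}
c_j\prod_{i=0}^r(j-e_i)=c_{j-1}\prod_{i=0}^r(j-e_i+n_i)\qquad (j\geq0).
\end{equation}
\end{lem}

\begin{proof}
A constant factor in $\tau$ does not affect \eqref{D}, so we take
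$\tau=(1-x)^kx^{e_r-r}$. Then \eqref{D} reads
$$
\Dml=(-1)^{r+1}(1-x)^kx^{-r-1}\sum_{i=0}^{r+1}E_i\circ(B_i-A_ix)(1-x)^{-k-1},
$$
where $E_i=(-1)^ix^{e_r+1}\frac{d^i}{dx^i}\circ x^{i-e_r-1}$. The operator
$E_i$ multiplies $x^t$ by $\alpha(\alpha-1)\cdots(\alpha-i+1)$ with
$\alpha=e_r-t$. Hence
\begin{align*}
\sum_iB_iE_i&=a(e_r-\theta)=(-1)^{r+1}\prod_{i=0}^r(\theta-e_i),\\
\sum_iA_iE_i&=d(e_r-\theta)=(-1)^{r+1}\prod_{i=0}^r(\theta-e_i+n_i).
\end{align*}
This proves the formula. Equation \eqref{rec} says that the coefficient of
$x^j$ in $L\sum_j c_jx^j$ is zero.
\end{proof}

\section{The kernel of $\Dml$ and the equation for $\Pml$}\label{sec main}

By the kernel of $\Dml$ we mean its space of holomorphic solutions on any disc
that avoids $0$ and $1$. This space has dimension $r+1$.

\begin{theorem}[{\cite[Theorem 6.1]{MV3}}]\label{main}
For every consistent triple $(\bs m,\bs l,k)$, we have
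$$
\ker\Dml=V(\bs m,\bs l,k).
$$
\end{theorem}

\begin{proof}
Both spaces have dimension $r+1$. By Lemmas \ref{basis} and \ref{euler}, it is
enough to check \eqref{rec} for the coefficients of each series $f_s$,
$s=0,\dots,r$. For $j<e_s$ we have $c_j=c_{j-1}=0$. For $j=e_s$ the product on
the left vanishes and $c_{j-1}=0$. For $j>e_s$ we have $c_j=q(j)$ and
$c_{j-1}=q(j-1)$, and \eqref{rec} is the product over $i=0,\dots,r$ of the
identities
\begin{equation}\label{shift}
(j-e_i+1)_{n_i}\,(j-e_i)=(j-e_i)_{n_i}\,(j-e_i+n_i).
\end{equation}
This proves the theorem.
\end{proof}

\begin{cor}[{\cite[Corollary 6.2 and Lemma 4.4]{MV3}}]\label{cor}
The equation $\Dml\Pml=0$ holds for all integers $l_1\geq\dots\geq l_r\geq0$
and all complex $\bs m,k$ for which $\Pml$ is defined. For a consistent triple,
$\Pml$ is defined and equals the basis element $v_0$ of $V(\bs m,\bs l,k)$.
\end{cor}

\begin{proof}
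The numbers $b_j=(n_0+1)_j/j!$ satisfy $b_j\,j=b_{j-1}(j+n_0)$ for $j\geq1$.
Multiplying this by the identities \eqref{shift} for $i=1,\dots,r$, we get
\eqref{rec} for $c_j=h(j)b_j$. The case $j=0$ holds because $e_0=0$. By Lemmas
\ref{rodrigues} and \ref{euler}, $\Dml\Pml=0$ when $\kappa\neq0$. By
continuity, this holds wherever $\Pml$ is defined.

For a consistent triple, the roots of $h$ are positive by \eqref{gap}, while
$-n_0-1<0$. So $\kappa\neq0$ and $\Pml$ is defined. It lies in
$V(\bs m,\bs l,k)$ by Theorem \ref{main}, and $v_0$ is the only monic
polynomial of degree $l_1$ in that space.
\end{proof}

\medskip

The theorem and the corollary are due to Mukhin and Varchenko, who had treated
$r=2$ in \cite{MV2}. We know of no proof of the theorem for general $r$ other
than theirs. Differential equations of order $r+1$ for $\Pml$ were also derived
in \cite{ABV} and \cite{CV}.

The link with hypergeometric functions is not new. Formula \eqref{series} of
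Beckermann, Coussement and Van Assche expresses $(1-x)^{-k-1}\Pml$ as a
multiple of a series ${}_{r+1}F_r$, and $L$ is the standard operator
annihilating that series. Lysov \cite{L} uses the generalized hypergeometric
equation to study these polynomials and the functions of the second kind for
two weights. Once Lemma \ref{euler} is observed, \cite{BCV} gives the equation
in the corollary. To reach the theorem along these lines, one would still need
the recursively constructed basis of Jacobi-Pi\~neiro polynomials from
\cite{MV2} and a separate proof that the space of the first type is unique.

Lemma \ref{basis} replaces both, and it is the step that we believe to be new.
It starts from a standard property of rational generating functions, see
\cite[Sections 4.2 and 4.3]{St}. The idea of identifying a polynomial factor by
its forced roots is familiar from the Mellin transform approach to multiple
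orthogonal polynomials, see \cite{SV}, \cite{W}, \cite{BDFMW}. There the roots
come from orthogonality relations. Here they come from the degrees and the
orders of vanishing of all $r+1$ basis polynomials together.

\medskip

\noindent
{\bf Remark.}
The first order operators in the recursion of \cite{MV2}, \cite{MV3} can be
written as
$$
D_i(\bs m,\bs l,k)=(x-1)^{k+2}\,(\theta-e_i+n_i+1)\circ(x-1)^{-k-1}.
$$
Thus each step of that recursion adds one linear factor to $q$, and its output
is, up to sign, the basis $(1-x)^{k+1}f_i$ of Lemma \ref{basis}.

\end{document}
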